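\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newenvironment{proofofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Dirac threshold in powers of cycles, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $C$ such that, for all $n$ and $k$, every spanning subgraph of the $k$th power of an $n$-cycle with minimum degree at least $k+C$ is Hamiltonian. Espuny D\'iaz, Lichev, and Wesolek conjectured that one can take $C=1$. The best previous bound, due to Lang, M\"uyesser, Schacht, and Schildkraut, was $k+O(k^{120/121})$.
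\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem \cite{Dirac}, a graph on $n\geq3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. In other words, the complete graph stays Hamiltonian as long as every vertex keeps more than half of its edges. The study of \emph{local resilience}, made systematic by Sudakov and Vu \cite{SV}, asks which sparser host graphs behave in the same way. Lee and Sudakov \cite{LS} showed that the random graph $G(n,p)$ does so asymptotically when $p\gg\log n/n$.

This paper concerns a host graph with very poor expansion. The $k$th power $C_n^k$ of the cycle $C_n$ is obtained by joining all pairs of vertices at distance at most $k$, so it is $2k$-regular when $n>2k$. Motivated by random geometric graphs, Espuny D\'iaz, Lichev, and Wesolek \cite{ELW} proposed the following extension of Dirac's theorem.

\begin{conjecture}\label{conj}
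For all $n\geq3$ and $1\leq k\leq n/2$, every spanning subgraph of $C_n^k$ with minimum degree at least $k+1$ is Hamiltonian.
\end{conjecture}

Minimum degree $k$ is not enough, as a disjoint union of copies of $K_{k+1}$ shows. The case $k=2$ was proved in \cite{ELW}. Espuny D\'iaz, Gupta, Mergoni Cecchelli, Parczyk, and Sgueglia \cite{EGMPS} proved an analogue for powers of paths, in which each vertex keeps at least $k+2$ of its edges, or all of them if it has fewer. The strongest general result on Conjecture~\ref{conj} is due to Lang, M\"uyesser, Schacht, and Schildkraut \cite{LMSS}. They showed that minimum degree $(1+2\eps)k$ suffices when $k$ is large and $k\geq\eps^{-121}$. This amounts to a minimum degree of $k+2k^{120/121}$.

We replace this polynomial error term by a constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\geq3$ and $k\geq1$, every spanning subgraph of $C_n^k$ with minimum degree at least $k+C$ is Hamiltonian.
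\end{theorem}

\noindent In particular, the condition $k\geq\eps^{-121}$ of \cite{LMSS} can be relaxed to $k\geq C/\eps$. The proof is deterministic, and its only outside ingredients are the theorems of Dirac and Hall.

\subsection{Perfect matchings and toughness}

It was shown in \cite[Proposition~6.1]{LMSS} that minimum degree $k+1$ implies Hall's condition. A refinement of that argument gives two more consequences of Conjecture~\ref{conj} at the exact threshold.

\begin{prop}\label{prop:tough}
Let $G$ be a spanning subgraph of $C_n^k$ with $\delta(G)\geq k+1$. Then $G-S$ has at most $\max\{1,|S|\}$ components for every $S\subseteq V(G)$. In particular, $G$ has a perfect matching if $n$ is even.
\end{prop}

\noindent Disjoint copies of $K_{k+1}$, with $k$ even, show that the degree bound is best possible for both conclusions.

\subsection{What remains open}

We do not prove Conjecture~\ref{conj}, even for large $k$. Our constant $C$ is large, and we have not tried to optimize it. The main loss is that we cover $G$ by paths which have a bounded number of endpoints among any $k$ consecutive vertices, and that the structure used to join these paths takes a bounded number of neighbors away from each vertex. An exact result would have to avoid this cost.

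\section{Proof overview}

\subsection{Notation}

Throughout, $G$ is a spanning subgraph of $C_n^k$ with vertex set $V=\ZZ/n\ZZ$, and $n\geq2k+1$ unless stated otherwise. Distances are measured along $C_n$, and neighbors are taken in $G$, unless we name another graph. The \emph{window} $W(v)$ consists of the $2k+1$ vertices within distance $k$ of $v$. A multiset of vertices is \emph{$m$-thin} if every interval of $k$ vertices contains at most $m$ of its elements. A \emph{linear forest} is a union of vertex-disjoint paths. In its multiset of endpoints, a one-vertex path is counted twice.

For large $k$, we fix a partition of $C_n$ into at least three intervals, called \emph{cells}, each with between $k/2$ and $k$ vertices. Two cells are \emph{close} if they are at most two steps apart in the cyclic order. Each cell is close to at most five cells, itself included. If $v$ lies in the cell $c$, then $W(v)$ contains $c$ and is covered by the cells close to $c$. An interval of $k$ vertices meets at most three cells.

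\subsection{Proof sketch}

As in \cite{LMSS}, we use the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}: we set aside an absorber, cover the remaining vertices by paths, and join these paths up. In \cite{LMSS}, the absorber and the set of endpoints have polynomially many vertices in each window. We need both to have $O(1)$.

\begin{lemma}[Absorber construction]\label{lem:absorber}
For every positive integer $K$, the following holds for all sufficiently large $C$. If $\delta(G)\geq k+C$, then there is a $(C/4)$-thin set $R\subseteq V$ with this property: if $G-R$ has a spanning linear forest whose multiset of endpoints is $K$-thin, then $G$ is Hamiltonian.
\end{lemma}

An absorber this small cannot dominate $G$. It does dominate most vertices, and one P\'osa rotation \cite{Posa} moves any endpoint to a dominated vertex. Most of the work goes into the next lemma.

\begin{lemma}[Path decomposition]\label{lem:paths}
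There are absolute constants $K$ and $k_0$ such that, if $k\geq k_0$ and $\delta(G)\geq k+20$, then $G$ has a spanning linear forest whose multiset of endpoints is $K$-thin.
\end{lemma}

The corresponding step of \cite{LMSS} uses the local lemma and a nibble, and leaves $O(k^{11/12})$ endpoints per window. For regular graphs, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite{CDGHMM} obtained linear forests with optimally few paths, up to a factor of two, by rotating many endpoints at once. We also use rotations, but our argument is modeled on Woodall's hopping lemma \cite{Woodall}.

We take an extremal subgraph $F$ of maximum degree two, in which long cycles are allowed free of charge. If many endpoints of $F$ lie close together, then hopping produces a set $S$, independent in $F$, all of whose vertices have degree two in $F$. Let $I$ and $J$ be the sets of vertices with two and with one $F$-neighbor in $S$, respectively, so that $2|S|=2|I|+|J|$. We will find that $N(I)\subseteq S$, and that $J$ spans few edges. After some adjustments, this contradicts the following strengthening of Hall's condition, in which vertices of $J$ count with weight one half.

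\begin{lemma}[Weighted Hall condition]\label{lem:hall}
Let $I,J,S\subseteq V$ be disjoint, with $I\neq\emptyset$. Suppose that
\begin{enumerate}[\rm(a)]
\item $|W(v)\cap S|\geq k+2$ for every $v\in I$;
\item $|W(y)\cap(I\cup J)|\leq k$ for every $y\in J$;
\item $J$ is $(k/30)$-thin, and every vertex of $J$ is within distance $5k$ of $I$.
\end{enumerate}
Then $2|S|>2|I|+|J|$.
\end{lemma}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$ and $k_0$ from Lemma~\ref{lem:paths}, and let $C\geq\max\{k_0,40\}$ be an integer large enough for Lemma~\ref{lem:absorber}. Suppose that $\delta(G)\geq k+C$. Since $\delta(G)\leq2k$, we have $k\geq C$. By Dirac's theorem, we may assume that $n>2k+2C$.

Let $R$ be given by Lemma~\ref{lem:absorber}, and put $n'=n-|R|$. An interval of $2k+2C\leq4k$ vertices contains at most $C$ vertices of $R$, so $n'\geq2k+1$. With the inherited cyclic order, $G-R$ is a spanning subgraph of $C_{n'}^k$ with minimum degree at least $k+C/2\geq k+20$. By Lemma~\ref{lem:paths}, it has a spanning linear forest whose endpoints are $K$-thin in $C_{n'}$, and hence in $C_n$. By the choice of $R$, the graph $G$ is Hamiltonian.
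\end{proof}

We prove Lemma~\ref{lem:absorber} in Sections~\ref{sec:connect} and~\ref{sec:absorber}, Lemma~\ref{lem:hall} in Section~\ref{sec:hall}, and Lemma~\ref{lem:paths} in Sections~\ref{sec:hop} and~\ref{sec:paths}. Proposition~\ref{prop:tough} is proved in Section~\ref{sec:tough}.

\section{Connecting paths}\label{sec:connect}

A constant surplus in the degrees already lets us join nearby vertices by paths of bounded odd length.

\begin{lemma}[Path connection]\label{lem:connect}
Let $m$ and $D$ be positive integers, and suppose that $\delta(G)\geq k+2m+10D+30$. Let $R$ be an $m$-thin set, and let $u,v\in R$ be distinct vertices at distance at most $Dk$. Then $G$ has a $u$--$v$ path of odd length between $3$ and $8D+15$ with no internal vertex in $R$.
\end{lemma}

\begin{proof}
Put $\ell=2m+10D+30$, and note that $\ell\leq k$. Choose a neighbor $u'\notin R$ of $u$. Let $U$ consist of $v$ and the vertices outside $R$ on a shortest arc of $C_n$ from $u'$ to $v$. Define a graph $G'$ on $U$ by joining two vertices if they have at least $\ell$ common neighbors in $G$.

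Consecutive vertices of $U$ are at distance at most $m+1$, so they have at least $2(k+\ell)-(2k+m+2)\geq\ell$ common neighbors. Thus $G'$ is connected. Next, take three vertices of $U$ in an interval of $k$ vertices. The union of their neighborhoods has at most $3k$ elements, so the sizes of the pairwise intersections sum to at least $3\ell$. Hence two of the three are adjacent in $G'$.

A shortest $u'$--$v$ path $P$ in $G'$ is induced, and any five vertices of an induced path include three that are pairwise nonadjacent. So $P$ has at most four vertices in any interval of $k$ vertices, and at most $4(D+2)$ in total. The ends of each edge of $P$ have at least $\ell-2m>8(D+2)$ common neighbors outside $R$. We can therefore subdivide each edge of $P$ by a new common neighbor outside $R$. Adding the edge $uu'$ gives the required path.
\end{proof}

\section{Construction of the absorber}\label{sec:absorber}

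The gadget in Step~3 below is the \emph{beehive} of \cite{LMSS}, which also appears in earlier work such as \cite{BDMP}. We use it to absorb a path instead of a vertex.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
We build $R$ greedily, in four steps. Every path is supplied by Lemma~\ref{lem:connect}, applied to the set of vertices used so far. The construction starts from $K+1$ \emph{hubs} in each cell. Each hub gives rise to $O(1)$ further vertices, all within distance $O(k)$ of it, where the implied constants are absolute. So the set of used vertices stays $m$-thin for some $m=O(K)$, and we only ever connect vertices at distance at most $Dk$ for an absolute constant $D$. We assume that $C\geq4m+10D+7K+30$. Then Lemma~\ref{lem:connect} always applies, and every vertex always has at least $k+7K$ unused neighbors.

\emph{Step 1: hubs and ports.} Choose the hubs, and list them in cyclic order as $t_1,\dots,t_M$, beginning at the start of a cell. For each hub $t$ we choose $25$ unused vertices within distance $4k$ of $t$, called the \emph{ports} of $t$, such that
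\begin{equation}\label{eq:ports}
\text{at most $k/2$ vertices within distance $3k$ of $t$ are adjacent to no port of $t$.}
\end{equation}
To see that this is possible, note that each vertex within distance $3k$ of $t$ has at least $k$ unused neighbors among the at most $9k$ vertices within distance $4k$ of $t$. By averaging, each new port can be chosen adjacent to at least a ninth of the vertices not yet dominated. Finally, $7k(8/9)^{25}<k/2$.

\emph{Step 2: spokes and links.} Join each hub to each of its ports by a path, called a \emph{spoke}. Whenever $1\leq j-i\leq3$, join $t_i$ to $t_j$ by a path, called a \emph{link}. Removing the hubs from the spokes and links leaves vertex-disjoint paths with at least two vertices each. We call these the \emph{optional} paths. An optional path belongs to the hub of its spoke, or to the first hub of its link.

\emph{Step 3: beehives.} For each optional path $Q$, with ends $a$ and $b$, take a path of odd length
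\[a\,x\,p_1\cdots p_h\,y\,q_h\cdots q_1\,b,\]
where $h\geq0$. Then take a $p_i$--$q_i$ path $U_i$ for each $i\leq h$. Let $O$ be the set of internal vertices of these $h+1$ paths. The $x$--$y$ paths
\[x\,p_1U_1q_1\,q_2U_2p_2\cdots y\qquad\text{and}\qquad x\,aQb\,q_1U_1p_1\,p_2U_2q_2\cdots y\]
have vertex sets $O$ and $O\cup V(Q)$, respectively.

\emph{Step 4: the absorbing path.} Order the optional paths by the indices of their hubs. Join $t_1$ to the vertex $x$ of the first beehive, the vertex $y$ of each beehive to the vertex $x$ of the next, and the vertex $y$ of the last beehive to $t_M$. Together with the beehives, these connections form a $t_1$--$t_M$ path $P_0$ which avoids the optional paths. For any family of optional paths, there is also a $t_1$--$t_M$ path covering exactly $P_0$ and that family.

\smallskip
Let $R$ be the set of all used vertices, and let $F$ be a spanning linear forest of $G-R$ with $K$-thin endpoints. Assign to each endpoint its own hub, which lies in the same cell and is neither $t_1$ nor $t_M$.

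We now move the endpoints, one at a time, so that each becomes adjacent to a port of its hub. Each endpoint will move once, by at most $2k$. Let $v$ be the next endpoint, and let $t$ be its hub. Orient the paths of the current forest so that $v$ is last on its path. As $W(v)$ contains at most $7K$ endpoints, $v$ has at least $k$ neighbors $u\notin R$ which are not endpoints. Let $u^+$ be the successor of such a vertex $u$. Replacing the edge $uu^+$ by $uv$ gives a linear forest in which the endpoint $v$ is replaced by $u^+$ and the other endpoints are unchanged. The vertices $u^+$ are distinct and lie within distance $3k$ of $t$. By \eqref{eq:ports}, one of them is adjacent to a port of $t$, and we move $v$ there.

Extend every path of the forest at both ends, through a port and its spoke, to the assigned hubs. Add $P_0$, and add every remaining hub as a one-vertex path. We now have disjoint paths whose multiset of endpoints consists of the hubs, each once or twice. List this multiset in the order $t_1,\dots,t_M$, and call an entry \emph{free} until a link has been attached to it.

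While at least two paths remain, take the first free entry and link it to the next free entry that lies on a different path. At most one free entry is skipped. By induction, the entries that are not free always form an initial segment of the list, possibly together with the entry directly after the first free one. So the two entries are at most three places apart, and the link exists. When only one path remains, its two free entries are at most two places apart. The link between them is unused, since the path contains $P_0$. Adding this link gives a cycle which misses only some optional paths, and we absorb these into $P_0$.
\end{proof}

\section{A weighted Hall condition}\label{sec:hall}

The proof of Hall's condition in \cite{LMSS} sweeps around the cycle, jumping each time to the next vertex of an independent set at distance more than $k$. We make two sweeps of this kind, in opposite directions. Each has a total surplus of $|S|-|I|$ per lap, and we show that together they pay for every vertex of $J$.

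\begin{proof}[Proof of Lemma~\ref{lem:hall}]
Regard $I$, $J$, and $S$ as $n$-periodic subsets of $\ZZ$, and put $A=\ZZ\setminus(I\cup S)$ and $B=A\setminus J$. For $P\subseteq\ZZ$, we write $P(a,b]$ for $|P\cap(a,b]|$, and similarly for other intervals.

We use condition (a) in two ways. First, for $w\in I$ we have
\begin{equation}\label{eq:h1}
S[w-k,w]\geq k+2-S[w,w+k]=1+I[w,w+k]+A[w,w+k].
\end{equation}
Second, if $v\in I$ and $t\leq v\leq t+k$, then
\begin{equation}\label{eq:h2}
S(t,t+k]\geq A(t+k,v+k].
\end{equation}
Indeed, the intervals $[v-k,t]$ and $(t+k,v+k]$ have $k+1$ elements in total, so the window of $v$ has at most $k+1-A(t+k,v+k]+S(t,t+k]$ elements of $S$. The mirror images of \eqref{eq:h1} and \eqref{eq:h2} hold as well.

\smallskip
\emph{The first sweep.} Consider the map sending $q\in I$ to the last element of $I$ before $q-k$. It commutes with translation by $n$, so it has a periodic orbit modulo $n$. This gives a two-way infinite sequence $\dots<q_0<q_1<\cdots$ in $I$ in which each $q_i$ is mapped to $q_{i-1}$. We call the intervals $(q_{i-1},q_i]$ \emph{blocks}. Each has at most $n$ elements.

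Let $(v,q]$ be a block, and let $v'$ be the first element of $I$ after $v$, so that $q-k\leq v'\leq q$. Define the \emph{surplus} of the block to be
\[g=S(v+k,q+k]-I(v,q].\]
We distinguish three types of block, and declare some elements of $J$ to be \emph{paid}.
\begin{itemize}
\item If $v'-v>2k$, the block is \emph{very wide}, and all of $J\cap(v,q]$ is paid.
\item If $v'-v\leq2k$ and $q-v>2k+1$, the block is \emph{wide}, and $J\cap[v'-k,q]$ is paid.
\item Otherwise the block is \emph{narrow}, and $J\cap[q-k,q]$ is paid.
\end{itemize}
Let $p$ be the number of paid elements in the block. Its \emph{reserve} is $r=(S\cup B)(v+k,q)$ if it is narrow, and $r=0$ otherwise.

\begin{claim}\label{cl:first}
Every block satisfies $g\geq1+p+r$.
\end{claim}

\begin{proofofclaim}
Since $I(v,q]=I[q-k,q]$, the mirror image of \eqref{eq:h1} gives
\begin{equation}\label{eq:g}
g\geq1+S(v+k,q)+A[q-k,q].
\end{equation}
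For a narrow block we have $(v+k,q)\subseteq[q-k,q]$, and the claim follows. For a wide block, the mirror image of \eqref{eq:h2} gives $S(v+k,q)\geq S[q-k,q)\geq A[v'-k,q-k)$, and the claim follows again.

Now suppose that the block is very wide, so that $v+k<v'-k\leq q-k$. Applying (a) at $q$ gives
\[g\geq S[q-k,q+k]-I[v',q]\geq k+1-(q-v').\]
Applying (a) at $v'$ and using \eqref{eq:g} gives
\[g\geq1+S[v'-k,q)\geq1+(k+2)-(v'+k-q+1)=2+(q-v').\]
Averaging, we get $g\geq1+k/2$. By (c), the set $J\cap(v,q]$ lies in $(v,v+5k]\cup[v'-5k,v')\cup(v',v'+k]$, so $p\leq11k/30$.
\end{proofofclaim}

\emph{The second sweep.} Let $U$ be the set of unpaid elements of $J$. For $t<t'$, put
\[\Gamma(t,t')=S(t,t']-I(t+k,t'+k].\]
If $w$ is the first element of $I$ after $t+k$, then \eqref{eq:h1} gives
\begin{equation}\label{eq:step}
\Gamma(t,w)\geq S(t,w-k)+A[w,w+k].
\end{equation}

\begin{claim}\label{cl:second}
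For every $t\in I$ there is $t'\in I$ with $t<t'\leq t+2n$ such that
\[\Gamma(t,t')+r\geq U(t+k,t'+k]+B[t',t'+k]-B[t,t+k],\]
where $r$ is either zero or the reserve of a block $(v,q]$ with $t<v<t'$.
\end{claim}

\begin{proofofclaim}
Let $w$ be the first element of $I$ after $t+k$, and let $v$ be the last element of $I$ before $w$, so that $t\leq v\leq t+k$. If $(t+k,w)$ has no unpaid element, take $t'=w$ and use \eqref{eq:step}.

Otherwise, let $y\in(t+k,w)$ be unpaid. In any block, the unpaid elements precede the first element of $I$. So $y$ lies in a block of the form $(v,q]$, with $v'=w$, and this block is wide or narrow.

Suppose that it is wide. Then all unpaid elements of $(t+k,w)$ are smaller than $w-k\leq v+k$. In particular $t+k<w-k$, and \eqref{eq:h2} gives
\[S(t,w-k)\geq S(t,t+k]\geq A(t+k,v+k]\geq U(t+k,w).\]
By \eqref{eq:step}, we can again take $t'=w$.

Suppose that the block is narrow, with reserve $r$. Then $y\leq q-k-1\leq v+k$, so $t<y-k\leq v$ and $y+k<q$. As $I$ does not meet $(v,t+k]$, we have
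\[\Gamma(t,v)\geq S[y-k,v]-I(v,v+k]=S[y-k,v]-k+J(v,v+k]+(S\cup B)(v,v+k].\]
Condition (b) says that $(S\cup B)[y-k,y+k]>k$. Therefore
\begin{align*}
\Gamma(t,v)&\geq J(v,v+k]-B[y-k,v]-(S\cup B)(v+k,y+k]\\
&\geq U(t+k,v+k]-B[t,t+k]-r.
\end{align*}
Let $t'$ be the first element of $I$ after $v+k$. Then $t'\leq q$, so the interval $(v+k,t')$ lies in $[q-k,q]$ and has no unpaid element. By \eqref{eq:step},
\[\Gamma(v,t')\geq A[t',t'+k]\geq U(v+k,t'+k]+B[t',t'+k].\]
Adding the last two inequalities proves the claim.
\end{proofofclaim}

Let $N$ be large. From now on $|I|$, $|J|$, and $|S|$ denote sizes in $V$, and $O(1)$ terms are independent of $N$. Sum Claim~\ref{cl:first} over the blocks in $[0,Nn]$, of which there are at least $N-O(1)$. Also iterate Claim~\ref{cl:second} across $[0,Nn]$, and sum the resulting inequalities. The terms involving $B$ telescope, and each reserve is used at most once. The surpluses $g$ sum to $N(|S|-|I|)+O(1)$, and so do the terms $\Gamma(t,t')$. Adding the two sums gives
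\[2N(|S|-|I|)\geq N+N|J|-O(1),\]
and the lemma follows.
\end{proof}

\section{Hopping}\label{sec:hop}

In this section and the next, $k$ is sufficiently large and $\delta(G)\geq k+20$. Put $L=\lfloor10^{-8}k\rfloor$, and call a cycle \emph{short} if it has at most $L$ vertices.

\begin{definition}
A \emph{system} is a spanning subgraph $F$ of $G$ with maximum degree at most two, together with an assignment of each short cycle of $F$ to a cell that it meets, such that no cell receives more than ten cycles. The \emph{score} of a short cycle is the number of its vertices in its assigned cell. The \emph{cost} of $F$ is its number of path components, which is $n-e(F)$, plus its number of short cycles.
\end{definition}

The empty graph is a system. We fix a system $F$ such that
\begin{enumerate}[(O1)]
\item the cost is as small as possible;
\item subject to (O1), the total score is as large as possible;
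\item subject to (O1) and (O2), there are as few cycles with at most $2L$ vertices as possible.
\end{enumerate}
If ten cycles are assigned to the cell $c$, let $\lambda(c)$ be the smallest of their scores. Otherwise let $\lambda(c)=0$.

\begin{lemma}[Hopping]\label{lem:hop}
Suppose that some cell contains a set $T$ of $18$ vertices of degree at most one in $F$. Then there are disjoint sets $S,I,J\subseteq V$ with the following properties, where $X=I\cup J$.
\begin{enumerate}[\rm(i)]
\item Every vertex of $S$ has two $F$-neighbors, both in $X$. Vertices of $I$ have two $F$-neighbors in $S$, and vertices of $J$ have exactly one. In particular, $2|S|=2|I|+|J|$.
\item We have $N(I)\subseteq S$, and every vertex outside $S$ has fewer than $5L$ neighbors in $X$.
\item At least $k/2$ vertices of $S$ are within distance $k$ of $T$.
\item The short cycles of $F$ avoid $S\cup X$. No edge of $G$ joins a short cycle of $F$ to $X$ or to another short cycle of $F$.
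\item Every vertex of $J$ has at most $2\lambda(c)+3$ neighbors in $J\cap c$, for every cell $c$.
\end{enumerate}
\end{lemma}

We obtain $S$ as the limit of an increasing sequence. Given $S_j$, let $I_j$ and $J_j$ be the sets of vertices outside $S_j$ with two and with exactly one $F$-neighbor in $S_j$, respectively, and put $X_j=I_j\cup J_j$. Let $S_0=\emptyset$, and let $S_1$ be the set of vertices with at least four neighbors in $T$. For $j\geq1$, let
\[S_{j+1}=S_j\cup N(I_j)\cup\{u\in V:\ u\text{ has at least $5L$ neighbors in }X_j\}.\]
Say that $S_j$ is \emph{clean} if it spans no edge of $F$, each of its vertices has degree two in $F$, and it meets no cycle of $F$ with at most $2L$ vertices. In that case $S_i$ is clean and $I_i\subseteq I_j$ for all $i\leq j$.

\subsection{Filling in missing edges}

Our aim is to show that one or two missing edges at vertices of $S_{j+1}$ can always be restored. We pass the deficiency down through the sets $S_j,S_{j-1},\dots$ until it can be filled from $T$.

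Fix $\ell\in\{L,2L\}$ and a set $Y\subseteq V$. A cycle is \emph{admissible} if it has more than $\ell$ vertices, and a path is \emph{admissible} if it has at least $\ell$ vertices. If $Y\neq\emptyset$, then every path or cycle containing $Y$ is admissible as well.

\begin{definition}
A \emph{$j$-state} is a pair $(H,Z)$, where $H$ is a spanning subgraph of $G$ with maximum degree at most two and $Z\subseteq S_{j+1}$ is a set of at most two vertices of degree at most one in $H$, such that the following hold.
\begin{enumerate}[(H1)]
\item No edge of $E(H)\setminus E(F)$ meets $S_j\cup I_j$. In $H$, vertices of $S_j\cap Z$ have degree one and vertices of $S_j\setminus Z$ have degree two.
\item Every cycle of $H$ that meets $S_j$ is admissible. If $|Z|=2$ and the vertices of $Z$ are the ends of a path in $H$, then this path is admissible.
\item At most one vertex of $T$ lies in $Z$ or has degree two in $H$.
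\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:fill}
Suppose that $S_j$ is clean, that $Y\cap I_j=\emptyset$, and that $(H,Z)$ is a $j$-state. Then $G$ has a spanning subgraph $H^*$ with maximum degree at most two and $e(H)+|Z|$ edges, in which every cycle is admissible or is a cycle of $H$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, each $z\in Z$ has four neighbors in $T$. In turn, join each $z\in Z$ to one of them, avoiding the exceptional vertex in (H3), the other end of the current path of $z$, and the vertex chosen previously. This creates no cycle.

Let $j\geq1$, and call the vertices of $Z\setminus S_j$ \emph{new}. We remove the new vertices from $Z$, usually by the following operation. To \emph{hop} from a new vertex $z$ through a neighbor $x\in X_j$, we add the edge $zx$, delete an edge $xs$ of $H$ with $s\in S_j\setminus Z$, and replace $z$ by $s$ in $Z$. Every operation below preserves $e(H)+|Z|$, the bound on the maximum degree, the conditions on $S_j$ in (H1), and (H3). For (H3), note that $T$ is disjoint from $S_j\cup I_j$. We will check that (H2) is preserved and that every cycle we create is admissible.

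At the end we have $Z\subseteq S_j$. No edge outside $F$ meets $S_j$, and so none meets $I_{j-1}$, because $N(I_{j-1})\subseteq S_j$. We thus have a $(j-1)$-state, and we finish by induction.

\smallskip
\emph{Case 1: two new vertices $z,z'$ have a common neighbor $x\in I_j$.} Since $Z\cap S_j=\emptyset$, both $F$-edges $xa$ and $xb$ lie in $H$. Replace them by $xz$ and $xz'$, and replace $Z$ by $\{a,b\}$. A cycle created in this way consists of $x$ and a $z$--$z'$ path of $H$, so it is admissible by (H2).

Suppose that $a$ and $b$ are now the ends of a path $P$. If $x\in V(P)$, then $P$ has the same vertex set as a $z$--$z'$ path of $H$. If $x\notin V(P)$, then $P$ arises from an admissible cycle of $H$ by deleting $x$, and $x\notin Y$. In both cases $P$ is admissible.

\smallskip
\emph{Case 2: otherwise.} We treat the new vertices one at a time, starting with those that have a neighbor in $I_j$. We write $z$ for the vertex being treated, and $z'$ for the other vertex of the current set $Z$, if there is one.

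Suppose that $z$ has a neighbor $x\in I_j$. Then $x$ was not in the original set $Z$. Indeed, otherwise that set would be $\{z,x\}$, which avoids $S_j$, and (H1) would give $x$ degree two. Also, $x$ is not adjacent to another new vertex. So no edge has been added at $x$, and all current edges at $x$ are $F$-edges to $S_j$. There are three possibilities.
\begin{itemize}
\item If $x$ lies on the path of $z$, we hop through $x$, deleting the edge at $x$ that points toward $z$. This path keeps its vertex set and its other end.
\item If $x$ lies in another component and has degree at most one, we add $zx$ and remove $z$ from $Z$.
\item If $x$ lies in another component and has degree two, we hop through $x$. If this component contains $z'$, we delete the edge at $x$ that points away from $z'$. Otherwise we delete either edge at $x$. Afterwards, $s$ and $z'$ can be the ends of a path only if that path contains an old $z$--$z'$ path.
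\end{itemize}
In each case no cycle is created, and (H2) is preserved.

Now suppose that $z$ has no neighbor in $I_j$. Then it has at least $5L$ neighbors in $X_j$. At most $2(\ell+1)$ of these are within distance $\ell$ of $Z$ in the current graph $H$, and at most two have lost an $F$-edge to $S_j$. We hop through any other neighbor $x\in X_j$. A cycle created by this hop contains an old $z$--$x$ path, so it has more than $\ell$ vertices. If $s$ and $z'$ become the ends of a path, then this path contains an old path from $z'$ to one of $s$, $x$, and $z$. In the first two cases it has at least $\ell$ vertices, and in the third it is admissible by (H2).
\end{proof}

\subsection{Proof of the hopping lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hop}]
We first show by induction that every $S_j$ is clean. This is clear for $S_0$. Suppose that $S_j$ is clean, and apply Lemma~\ref{lem:fill} with $\ell=2L$ and $Y=\emptyset$ to the following $j$-states. Each time, all short cycles of $H^*$ are cycles of $F$, so $H^*$ is a system with the inherited assignment.
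\begin{itemize}
\item If $u\in S_{j+1}$ has degree at most one in $F$, use $(F,\{u\})$. Then $e(H^*)=e(F)+1$, contrary to (O1).
\item If $u\in S_{j+1}$ lies on a cycle of $F$ with at most $2L$ vertices, let $uu'$ be an edge of this cycle and use $(F-uu',\{u\})$. Then $e(H^*)=e(F)$, and the cycles of $H^*$ with at most $2L$ vertices form a proper subset of those of $F$. This contradicts (O1) if a short cycle is lost, and (O3) otherwise.
\item If $u,u'\in S_{j+1}$ are adjacent in $F$, use $(F-uu',\{u,u'\})$. This is a $j$-state by the previous two points. Then $e(H^*)=e(F)+1$, contrary to (O1).
\end{itemize}
So $S_{j+1}$ is clean.

Choose $j\geq1$ with $S_{j+1}=S_j$, and let $S=S_j$, $I=I_j$, and $J=J_j$. Properties (i) and (ii) follow at once. For (iii), the degrees of the vertices of $T$ sum to at least $18k$, and $T$ has at most $3k$ neighbors. The neighbors outside $S_1$ account for at most $9k$ of this sum, so $|S_1|\geq k/2$. For $x\in J$, write $s_x$ for the $F$-neighbor of $x$ in $S$.

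We turn to (iv). The short cycles avoid $S$, so they avoid $X$ and have no neighbor in $I$. An edge between two short cycles would let us merge them into one path, contrary to (O1). Suppose that $x\in J$ is adjacent to a vertex $u$ of a short cycle, and let $uu'$ be an edge of that cycle. Apply Lemma~\ref{lem:fill}, with $Y=\emptyset$, to the $j$-state $(F+xu-xs_x-uu',\{s_x\})$. We obtain a system with $e(F)$ edges and fewer short cycles, again contrary to (O1).

It remains to prove (v), for which we use $\ell=L$. Fix $x\in J$ and a cell $c$. Among the neighbors $y\in J\cap c$ of $x$, at most one has $xy\in E(F)$, and at most one has $s_y=s_x$. For each of the others, put
\[H_y=F+xy-xs_x-ys_y\qquad\text{and}\qquad Z_y=\{s_x,s_y\}.\]
The pair $(H_y,Z_y)$ satisfies (H1) and (H3), and $e(H_y)+|Z_y|=e(F)+1$. Call $y$ \emph{inner} if $xy$ lies on a short cycle of $H_y$. Call $y$ \emph{outer} if $H_y$ has an $s_x$--$s_y$ path with fewer than $L$ vertices. If $y$ were neither, then $(H_y,Z_y)$ would be a $j$-state for $Y=\emptyset$, and Lemma~\ref{lem:fill} would contradict (O1).

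If $y$ is outer, then its $s_x$--$s_y$ path avoids $xy$, since otherwise its vertex set would contain a short cycle of $F$ through $s_x$. Moreover, $y$ cannot be both inner and outer, since then $s_x$ would lie on a cycle of $F$ with fewer than $2L$ vertices. Thus the outer vertices are met by walking along $F$ from $x$ through $s_x$, and the inner vertices are met by walking in the other direction.

Suppose that there are more than $\lambda(c)$ inner vertices. Let $Y$ be the set of them, and let $y$ be the last one on the walk. The short cycle of $H_y$ through $xy$ contains $Y$, so $(H_y,Z_y)$ is a $j$-state. Similarly, suppose that there are more than $\lambda(c)+1$ outer vertices. Let $y$ be the last one, and let $Y$ consist of the others. The $s_x$--$s_y$ path contains $Y$, so again $(H_y,Z_y)$ is a $j$-state.

In both cases $Y\subseteq J\cap c$ and $|Y|>\lambda(c)$. Lemma~\ref{lem:fill} gives a graph $H^*$ with $e(F)+1$ edges, whose short cycles are cycles of $F$, except possibly for one that contains $Y$. Keep the old assignments, and assign the exceptional cycle to $c$. If $c$ now has eleven cycles, delete an edge from an old one of score $\lambda(c)$, which does not change the cost. The resulting system costs no more than $F$. If the costs are equal, then $H^*$ contained the exceptional cycle and all short cycles of $F$, so the total score has increased by at least $|Y|-\lambda(c)>0$. This contradicts (O1) or (O2).

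Hence $x$ has at most $2+\lambda(c)+(\lambda(c)+1)$ neighbors in $J\cap c$.
\end{proof}

\section{Path decomposition}\label{sec:paths}

The sets given by Lemma~\ref{lem:hop} do not yet satisfy the hypotheses of Lemma~\ref{lem:hall}. The set $J$ may be too dense, it may stray far from $I$, and it may span edges. We repair these defects in turn. The last is paid for by the short cycles of $F$, which is the reason for (O2).

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Let $F$ be the system fixed in Section~\ref{sec:hop}.

\begin{claim}\label{cl:ends}
Every cell contains at most $17$ vertices of degree at most one in $F$.
\end{claim}

\begin{proofofclaim}
Suppose not, and let $S^0$, $I^0$, and $J^0$ be given by Lemma~\ref{lem:hop}. Starting from $(S,I,J)=(S^0,I^0,J^0)$, we modify these sets in four steps. We track the quantity $\Phi=2|S|-2|I|-|J|$, which is initially zero.

\emph{Step 1: crowded cells.} Put $a=\lfloor k/1000\rfloor$, and call a vertex of $J^0$ \emph{atypical} if it has more than $a$ neighbors outside $S^0$. At most $3k$ vertices are within distance $k$ of a given cell. By (ii), that cell therefore has at most $15kL/a\leq a$ atypical vertices.

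In every cell $c$ with $|J^0\cap c|\geq6a$, discard $a$ vertices of $J^0\cap c$, including all the atypical ones. Move $a$ of the others to $S$, and move the rest to $I$. This changes $\Phi$ by $6a-|J^0\cap c|\leq0$. A vertex moved to $I$ has at least $k+20-a$ neighbors in $S^0$, and its cell contains $a$ new vertices of $S$. So condition (a) of Lemma~\ref{lem:hall} holds for all of $I$. Every cell now has fewer than $6a$ vertices of $J$.

Moreover, $I\neq\emptyset$. Indeed, if $I^0=\emptyset$, then (i) and (iii) give at least $k$ vertices of $J^0$ within distance $2k$ of a single cell. These lie in at most nine cells, so Step~1 applies to at least one cell.

\emph{Step 2: remote vertices.} Remove from $S$ every vertex of $S^0$ at distance more than $k$ from $I$, and remove its $F$-neighbors from $J$. This preserves (a) and does not increase $\Phi$. By (i), every remaining vertex of $J$ is within distance $2k$ of $I$.

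\emph{Step 3: adding vertices of short cycles.} Put $\lambda'(c)=\lambda(c)$ if the cell $c$ is close to a cell that meets $J$, and $\lambda'(c)=0$ otherwise. For each cell $c$, add to $J$ exactly $\lambda'(c)$ vertices of $c$ from each cycle assigned to $c$. By (iv), these vertices were not in $S\cup I\cup J$. So $\Phi$ decreases by $10\sum_c\lambda'(c)$.

Every vertex of $J$ is now within distance $5k$ of $I$. Each cell has at most $6a+10L\leq k/90$ vertices of $J$, so $J$ is $(k/30)$-thin. Thus (c) holds.

Let $d(c)=2\sum\lambda'(c')$, where the sum is over the cells $c'$ close to $c$. We claim that each $y\in J\cap c$ has at most $d(c)+15$ neighbors in $I\cup J$. If $y\in J^0$, then all these neighbors lie in $J^0$ by (ii) and (iv), and the bound follows from (v). If $y$ was added in this step, then by (iv) they are among the $\lambda'(c)$ vertices chosen from its own cycle. Consequently,
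\begin{equation}\label{eq:almost}
|W(y)\cap(I\cup J)|\leq(2k+1)-(k+20)+d(c)+15\leq k+d(c).
\end{equation}

\emph{Step 4: thinning.} From each cell $c$, remove $d(c)$ vertices of $J$, or all of them if there are fewer. A surviving vertex $y\in J\cap c$ has $c\subseteq W(y)$, so (b) follows from \eqref{eq:almost}. This step increases $\Phi$ by at most $\sum_cd(c)\leq10\sum_c\lambda'(c)$.

The final sets satisfy all hypotheses of Lemma~\ref{lem:hall}, but $\Phi\leq0$. This is a contradiction.
\end{proofofclaim}

It remains to open the cycles of $F$. On each short cycle, mark a vertex in its assigned cell. Any $j$ of the other cycles have more than $jL$ vertices in total, so they meet at least $jL/k$ cells. By Hall's theorem, we can mark one vertex on each of these cycles while using every cell at most $\lceil k/L\rceil$ times. Delete one edge of $F$ at each marked vertex. This leaves a spanning linear forest, in which every new endpoint is within distance $k$ of the marked vertex of its cycle. Each cell has at most $10+\lceil k/L\rceil=O(1)$ marked vertices and, by Claim~\ref{cl:ends}, at most $34$ old endpoints. So the multiset of endpoints is $K$-thin for an absolute constant $K$.
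\end{proof}

\section{Toughness}\label{sec:tough}

\begin{proof}[Proof of Proposition~\ref{prop:tough}]
By Dirac's theorem, we may assume that $n>2k+2$. Lift $G$ and $S$ to an $n$-periodic graph and an $n$-periodic set on $\ZZ$, so that every edge has length at most $k$. We use the interval notation of Section~\ref{sec:hall}.

Call a component of $G-S$ \emph{bounded} if it lifts to finite components, and \emph{winding} otherwise. Suppose that there are $b$ bounded and $w$ winding components. An infinite component of the lift is invariant under a nonzero translation, so it meets every interval of $k$ integers.

Suppose first that $b\geq1$. Let $I$ be the set of smallest elements of the finite components of the lift, so that $I$ has $b$ elements per period. For $t\in I$, every neighbor of $t$ in $[t-k,t)$ lies in $S$. Also, $t$ has at least $I(t,t+k]+w$ nonneighbors in $(t,t+k]$. As $t$ has at least $k+1$ neighbors, we get
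\[S[t-k,t)\geq I[t,t+k]+w.\]
Choose $t_0\in I$, and let $t_{i+1}$ be the first element of $I$ after $t_i+k$. The intervals $[t_i-k,t_i)$ are disjoint, the intervals $[t_i,t_i+k]$ cover $I\cap[t_0,\infty)$, and $t_{i+1}-t_i\leq n$. Summing over many periods gives $|S|\geq b+w$.

Now suppose that $b=0$ and $w\geq2$, and assume for a contradiction that $|S|<w$. As we go once around $C_n$ through the vertices outside $S$, the component changes at least $w$ times. So some two consecutive vertices $u$ and $u+1$ of $C_n$ lie in different components. In the lift, their neighbors lie among the $2k$ integers of $[u-k,u)\cup(u+1,u+k+1]$. At least $2(w-2)$ of these belong to the other winding components. Hence $u$ and $u+1$ have at least
\[2(k+1)-\big(2k-2(w-2)\big)=2w-2\geq w\]
common neighbors. These all lie in $S$, a contradiction.

This proves the bound on the number of components. The statement about perfect matchings now follows from Tutte's theorem \cite{Tutte}, which says that a graph has a perfect matching if deleting any set $S$ of vertices leaves at most $|S|$ components of odd order.
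\end{proof}

\end{document}
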